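\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bd}{\mathcal{B}_d}
\newcommand{\TS}{\mathcal{T}_{d,n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmu}{\Delta\mu}
\newcommand{\hT}{\hat T_{n,h}}
\newcommand{\hTD}{\hat T_{n,h}^{(\Delta)}}
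\newcommand{\hM}{\hat{\mathbb{M}}_{n,h}^2}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\convd}{\overset{\mathcal{D}}{\Longrightarrow}}

\title{A short proof of the Gumbel limit for relevant change points in high dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dette and G\"osmann test whether the mean of some component of a high dimensional time series jumps by more than a given threshold. Their main theorem gives a Gumbel limit for the maximum of $d$ integrated squared CUSUM statistics, with estimated change points and long-run variances. We give a short, self-contained proof of this theorem and of the resulting level of the test. A single moment inequality controls the linearization, the passage to independent blocks and both estimators. The limit then follows from Lindeberg's replacement argument and Berman's interpolation. The original exponential moment assumption is not needed, and the conditions on the dimension and on the decay of correlations are weakened.
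\end{abstract}

\section{Introduction}\label{sec1}

When many time series are recorded together, it is rare that all their means stay exactly constant. Tests for a change in the mean go back to \cite{page} [see \cite{aue} for a survey], and \cite{jirak} showed how to calibrate the maximum of a growing number $d$ of CUSUM statistics by a Gumbel distribution. Such a test eventually reacts to a change of any size. One may prefer to ask whether the jump $\dmu_h$ in some component $h$ exceeds a threshold $\Delta_h>0$, which leads to the hypotheses
\begin{equation}\label{hyp}
H_{0,\Delta}:\ |\dmu_h|\le\Delta_h\ \text{ for all } h\le d
\quad\text{versus}\quad
H_{A,\Delta}:\ |\dmu_h|>\Delta_h\ \text{ for some } h\le d .
\end{equation}
Hypotheses of this kind were studied by \cite{dw} in fixed dimension and by \cite{dg} for polynomially growing $d$ [see \cite{qd} for a different measure of relevance].

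The main result of \cite{dg} is a Gumbel limit for their statistic (Theorem 3.11 there), from which they derive its behavior under $H_{0,\Delta}$ (Theorem 4.1 there; we use the numbering of the arXiv version). Their proof relies on several substantial theorems: the limit law for maxima of CUSUM processes and a tail bound for change point estimators, both due to \cite{jirak}, the Gaussian approximation of \cite{zc}, the comparison inequality of \cite{cck}, and the limit theorem of \cite{berman}. Similar approximation and comparison theorems underlie the sequential procedure of \cite{gshd}. Other Gaussian approximations for dependent data are available [see \cite{zw} and \cite{ccw}], but quoting one of them leaves the hard step inside the citation. We know of no other proof of the two theorems.

In this paper we prove both without any of these results. Beyond elementary probability we use only Burkholder's inequality. There are three simplifications.
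First, the assumptions give $d^{1/p}\ll n^{1/4}$, where $n$ is the sample size and $p$ the number of moments. Every error term, including those of the estimators, can therefore be handled by one moment bound and a union bound.
Second, we cut time into about $\sqrt n$ adjacent blocks and condition each block on its own innovations. The blocks become independent at a cost of $n^{-1/4}$, so there is no truncation and there are no separating small blocks.
Third, since the limit is continuous, one explicit smooth test function suffices for the Gaussian approximation. No anti-concentration bound is required.

The individual tools are not new; our contribution is the short route through them. The moment bound is the projection argument of \cite{wu05,wu07}. Conditioning on finitely many innovations is standard [see \cite{zw}], and \cite{ms} also decouple consecutive blocks. Lindeberg's method was applied to smoothed maxima by \cite{chatterjee}, and the stability of the exponential weights that we exploit is from \cite{cck}. Our test function is a product of Gumbel distribution functions, a familiar form of the smoothed maximum [see, for example, \cite{sz}]. The Gaussian step is the argument of \cite{plackett} and \cite{berman}, with signs retained as in \cite{ls}. The split of the statistic into a linear and a quadratic part, and the separate treatment of small jumps under $H_{0,\Delta}$, are taken from \cite{dg}.

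Section \ref{sec2} recalls the test and explains the idea. The Gumbel limit is established in Section \ref{sec3} and applied to the test in Section \ref{sec4}. The remaining proofs are given in full in the appendix. We do not discuss the bootstrap version of the test.

\section{The test and the idea of the proof}\label{sec2}

We observe $Z_{j,h}=\mu_{j,h}+X_{j,h}$ for $1\le j\le n$ and $1\le h\le d$. The errors $X_{j,h}$ are centered, and $\mu_{j,h}$ equals $\mu_h^{(1)}$ for $j\le\floor{nt_h}$ and $\mu_h^{(2)}$ afterwards. Put $\dmu_h=\mu_h^{(1)}-\mu_h^{(2)}$, with $t_h=1/2$ if there is no jump. The CUSUM process
\[
\U_{n,h}(s)=\frac1n\sum_{j=1}^{\floor{ns}}Z_{j,h}-\frac{\floor{ns}}{n^2}\sum_{j=1}^nZ_{j,h}
\]
is close to $\dmu_h\,k(s,t_h)$, where $k(s,t)=\min\{s,t\}-st$. Since $\int_0^1k(s,t)^2ds=(t(1-t))^2/3$, the squared jump is estimated by
\[
\hM=\frac{3}{(\hat t_h(1-\hat t_h))^2}\int_0^1\U_{n,h}^2(s)\,ds .
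\]
Here $\hat t_h$ estimates $t_h$. It is defined in Section \ref{sec:est}, together with an estimator $\hat\sigma_h^2$ of the long-run variance. Let
\[
\tau(t)=\frac{2\sqrt{1+2t(1-t)}}{\sqrt5\,t(1-t)},\qquad
a_d=\sqrt{2\log d},\qquad b_d=a_d-\frac{\log(4\pi\log d)}{2a_d},
\]
and define the statistics
\begin{equation}\label{stats}
\hTD=\frac{\sqrt n\,(\hM-\Delta_h^2)}{\tau(\hat t_h)\hat\sigma_h\Delta_h},\qquad
\hT=\frac{\sqrt n\,(\hM-\dmu_h^2)}{\tau(\hat t_h)\hat\sigma_h|\dmu_h|}.
\end{equation}
They agree when $|\dmu_h|=\Delta_h$. The test of \cite{dg} rejects $H_{0,\Delta}$ if
\[
\TS=a_d\Big(\max_{h\le d}\hTD-b_d\Big)>g_{1-\alpha},
\]
where $g_{1-\alpha}$ is the $(1-\alpha)$-quantile of a Gumbel variable $G$, that is, $\Prob(G\le x)=\exp(-e^{-x})$.

To find the limit of the maximum, we need to know each $\hT$ only up to a logarithmically small error. We shall write
\[
\hT=\lambda_hY_h+e_h ,
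\]
where $\lambda_h-1$ and $e_h$ are polynomially small, uniformly in $h$, and $(Y_h)_h$ is a sum of about $\sqrt n$ independent random vectors. These vectors are then replaced, one at a time, by Gaussian ones.

\section{Asymptotic properties}\label{sec3}

We write $\|\cdot\|_q$ for the $L^q$-norm of a random variable. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$, $d$ or any running index. Limits are taken as $n\to\infty$, and $n$ is tacitly large.

The errors have the form $X_{j,h}=g_h(\eps_j,\eps_{j-1},\dots)$, with i.i.d.\ innovations $(\eps_l)_{l\in\Z}$ and measurable functions $g_h$. If $Y$ is a function of the innovations, $Y^{(l)}$ is obtained from it by replacing $\eps_l$ with an independent copy $\eps_l'$. Set
\begin{gather*}
\vartheta_{j,h,p}=\|X_{j,h}-X_{j,h}^{(0)}\|_p,\qquad
\phi_{h,i}(m)=\Cov(X_{0,h},X_{m,i}),\\
\sigma_h^2=\sum_{m\in\Z}\phi_{h,h}(m),\qquad
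\rho_{h,i}=\frac1{\sigma_h\sigma_i}\sum_{m\in\Z}\phi_{h,i}(m).
\end{gather*}
Note that $\vartheta_{j,h,p}=0$ for $j<0$.

\subsection{Assumptions}

\begin{assump}[dependence in time]\label{a1}
For some $p>4$ and $\delta\in(0,1)$,
\begin{itemize}
\item[\rm(T1)] $\sup_h\vartheta_{j,h,p}\lesssim\delta^j$ for $j\ge0$,
\item[\rm(T2)] $0<\sigma_-\le\sigma_h\le\sigma_+<\infty$ for all $h$.
\end{itemize}
\end{assump}

\begin{assump}[dimension and dependence between components]\label{a2}
Let $B\in(0,1/2)$ be the bandwidth exponent of the variance estimator. Then
\begin{itemize}
\item[\rm(S1)] $d\to\infty$ and $d\lesssim n^D$, where $0<D<p/4-Bp/2-1$,
\item[\rm(S2)] $\sup_{|h-i|\ge m}|\rho_{h,i}|=o(1/\log m)$ as $m\to\infty$.
\end{itemize}
\end{assump}

\begin{assump}[change points]\label{a3}
There is $\bt\in(0,1/2)$ with $\bt\le t_h\le1-\bt$ for all $h$.
\end{assump}

These three assumptions hold throughout. For exact limits, but not for the level of the test, we also need
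\begin{equation}\label{sep}
\sup_{h\ne i}|\rho_{h,i}|<1 .
\end{equation}
In this section $\M=\M_n\subset\{1,\dots,d\}$ is a nonrandom set such that, for constants $C_\ell,C_u>0$,
\begin{equation}\label{setM}
C_\ell\le|\dmu_h|\le C_u\quad\text{for all }h\in\M,\qquad |\M|/d\to c\in[0,1].
\end{equation}
The symbol $\max_h$ refers to $h\in\M$, and an empty maximum is $-\infty$.

\begin{remark}\label{rem:assump}
(a) Assumptions \ref{a1} and \ref{a3} are those of \cite{dg}. Assumption \ref{a2} is weaker than theirs, which asks for $D<p/4-B(p/2+1)-1$ and for correlations of order $(\log m)^{-2-\eta}$ with $\eta>0$. Their Assumption 3.3 on exponential moments is dropped. The bounds on $|\dmu_h|$ in \eqref{setM} are those of their Theorem 3.5. They are not repeated in the statement of their Theorem 3.11, but are used in its proof.

(b) Their condition (S3) is printed with the supremum in \eqref{sep} taken over $|h-i|>1$. This has to be read as $|h-i|\ge1$, as in \cite{gshd}. Indeed, let $X_{j,2m-1}=X_{j,2m}$ be i.i.d.\ standard normal over $(j,m)$, with $\dmu_h=1$ and $t_h=1/2$. The printed assumptions hold, but the maximum is one over $\lceil d/2\rceil$ independent components. By Theorem \ref{thm:main}, applied to the odd components of an independent array, the limit is $G-\log2$.
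\end{remark}

\subsection{Two tools}

The following inequality is the only place where martingales enter.

\begin{lemma}\label{lem:moment}
Let $q\ge2$ and let $Y_1,\dots,Y_n\in L^q$ be functions of the innovations. Suppose that $\|Y_j-Y_j^{(l)}\|_q\le w_jv_{j-l}$ for all $j$ and $l$, with $w_j,v_m\ge0$. Then
\[
\Big\|\sum_{j=1}^n(Y_j-\E Y_j)\Big\|_q\le C_q\Big(\sum_{m\in\Z}v_m\Big)\Big(\sum_{j=1}^nw_j^2\Big)^{1/2}.
\]
Moreover, for all $m\ge0$ and all real $c_1,\dots,c_n$,
\begin{gather}
\big\|X_{j,h}-\E[X_{j,h}\mid\eps_j,\dots,\eps_{j-m+1}]\big\|_p\lesssim\delta^m,\qquad
|\phi_{h,i}(\pm m)|\lesssim\delta^m,\label{decay}\\
\Big\|\sum_{j=1}^nc_jX_{j,h}\Big\|_p\lesssim\Big(\sum_{j=1}^nc_j^2\Big)^{1/2}.\label{linear}
\end{gather}
\end{lemma}

Call an array $(e_h)_{h\in\M}$ \emph{negligible} if $\max_h|e_h|=o_\Prob(1/\log d)$. We have the union bound
\begin{equation}\label{union}
\Big\|\max_{1\le a\le m}|A_a|\Big\|_q\le m^{1/q}\max_{1\le a\le m}\|A_a\|_q ,
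\end{equation}
and (S1) gives $d^{1/p}\lesssim n^{1/4-1/p}$. Hence
\begin{equation}\label{negl}
(e_h)\text{ is negligible if }\quad\|e_h\|_p\lesssim n^{-1/4}\quad\text{or}\quad\|e_h\|_{p/2}\lesssim n^{-1/2}.
\end{equation}
Put $u_d(x)=b_d+x/a_d$. We say that $(Y_h)_{h\in\M}$ has the \emph{Gumbel property} if, for every $x\in\R$,
\[
\liminf_{n\to\infty}\Prob\big(\max_hY_h\le u_d(x)\big)\ge\exp(-ce^{-x}),
\]
and if these probabilities converge to $\exp(-ce^{-x})$ when \eqref{sep} holds.

\begin{lemma}\label{lem:stable}
If $(Y_h)$ has the Gumbel property and $(\lambda_h-1)$ and $(e_h)$ are negligible, then $(\lambda_hY_h+e_h)$ has the Gumbel property.
\end{lemma}

\begin{proof}
Fix $x$ and $\epsilon>0$. Since $a_du_d(x)=O(\log d)$, with probability tending to one all $\lambda_h$ are positive and all the numbers $(u_d(x)-e_h)/\lambda_h$ lie between $u_d(x-\epsilon)$ and $u_d(x+\epsilon)$. Now let $\epsilon\to0$.
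\end{proof}

\subsection{Known variances and locations}

Let $T_{n,h}$ be the statistic $\hT$ with $\hat t_h$ and $\hat\sigma_h$ replaced everywhere by $t_h$ and $\sigma_h$.

\begin{theorem}\label{thm:known}
Under Assumptions \ref{a1}--\ref{a3} and \eqref{setM}, the array $(T_{n,h})$ has the Gumbel property.
\end{theorem}

\begin{proof}
There are three steps, proved in Sections \ref{app:blocks}--\ref{app:gauss}. The first reduces the problem to independent summands.

\begin{lemma}\label{lem:blocks}
We can write $T_{n,h}=\lambda_hY_h+e_h$, where $(\lambda_h-1)$ and $(e_h)$ are negligible and $Y=\xi_1+\dots+\xi_K$ is a sum of $K\lesssim\sqrt n$ independent centered vectors in $\R^{\M}$ with
\[
\|\xi_{\nu,h}\|_p\lesssim n^{-1/4},\qquad\Var Y_h=1,\qquad|\Cov(Y_h,Y_i)|\le|\rho_{h,i}|+O(n^{-1/4}).
\]
\end{lemma}

Let $N$ be a centered Gaussian vector with the same covariance matrix as $Y$.

\begin{lemma}\label{lem:lindeberg}
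Let $\eta=2/\log d$. Uniformly in $u\in\R$,
\[
\Prob\big(\max_hN_h\le u-2\eta\big)-o(1)\le\Prob\big(\max_hY_h\le u\big)\le\Prob\big(\max_hN_h\le u+2\eta\big)+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:gauss}
The array $(N_h)$ has the Gumbel property.
\end{lemma}

As $a_d\eta\to0$, Lemma \ref{lem:lindeberg} transfers the property from $(N_h)$ to $(Y_h)$. Lemmas \ref{lem:blocks} and \ref{lem:stable} transfer it to $(T_{n,h})$.
\end{proof}

\subsection{Estimated variances and locations}\label{sec:est}

We use the estimators of \cite{dg}. Let $\hat t_h$ be a maximizer of $|\U_{n,h}(s)|$ over $s\in(\bt,1-\bt)$. For an interval $I\subset\{1,\dots,n\}$, let $\bar Z_h^I$ be the mean of $(Z_{j,h})_{j\in I}$. With a bandwidth $\beta_n\sim n^B$, put
\[
\hat\sigma_h^2(I)=\sum_{|m|\le\beta_n}\frac1{|I|-|m|}\sum_{j:\ j,\,j+m\in I}(Z_{j,h}-\bar Z_h^I)(Z_{j+m,h}-\bar Z_h^I).
\]
For a fixed $S\in(0,1)$, define
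\begin{align*}
I_{h,1}&=\big\{j:\ 1\le j\le n\max\{S\hat t_h,\bt\}\big\},\\
I_{h,2}&=\big\{j:\ n-n\max\{S(1-\hat t_h),\bt\}<j\le n\big\}.
\end{align*}
Then $\hat\sigma_h^2$ is the average of $\hat\sigma_h^2(I_{h,1})$ and $\hat\sigma_h^2(I_{h,2})$, projected onto a fixed interval $[s_-^2,s_+^2]$ with $0<s_-\le\sigma_-$ and $s_+\ge\sigma_+$. The next lemma is proved in Section \ref{app:est}.

\begin{lemma}\label{lem:est}
Let $\kappa=\frac2p(p/4-Bp/2-1-D)>0$. Then
\[
\max_h|\hat t_h-t_h|=O_\Prob(n^{-1/2-1/p}),\qquad\max_h|\hat\sigma_h-\sigma_h|=O_\Prob(n^{-\kappa}).
\]
\end{lemma}

\subsection{The limit theorem}

We can now prove the main result. It contains Theorem 3.11 and Corollary 3.12 of \cite{dg}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{a1}--\ref{a3} and \eqref{setM} hold. Then, for every $x\in\R$,
\begin{equation}\label{onesided}
\limsup_{n\to\infty}\Prob\Big(a_d\Big(\max_{h\in\M}\hT-b_d\Big)>x\Big)\le\Prob(G>x).
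\end{equation}
If \eqref{sep} holds as well, then, with $\log0=-\infty$,
\[
a_d\Big(\max_{h\in\M}\hT-b_d\Big)\convd G+\log c .
\]
In particular, the limit is $G$ for $\M=\{1,\dots,d\}$.
\end{theorem}

\begin{proof}
Let $q_h=(t_h(1-t_h))^2/(\hat t_h(1-\hat t_h))^2$. By the definitions,
\begin{equation}\label{plugin}
\hT=\frac{q_h\tau(t_h)\sigma_h}{\tau(\hat t_h)\hat\sigma_h}\,T_{n,h}+\frac{\sqrt n\,(q_h-1)|\dmu_h|}{\tau(\hat t_h)\hat\sigma_h}.
\end{equation}
The functions $\tau$ and $t\mapsto t(1-t)$ are Lipschitz and bounded away from zero on $[\bt,1-\bt]$. By Lemma \ref{lem:est}, the coefficient of $T_{n,h}$ is therefore $1+O_\Prob(n^{-\kappa}+n^{-1/2})$ and the last term is $O_\Prob(n^{-1/p})$, both uniformly in $h\in\M$. Theorem \ref{thm:known} and Lemma \ref{lem:stable} show that $(\hT)$ has the Gumbel property, which gives both claims.
\end{proof}

By passing to subsequences, \eqref{onesided} also holds when $|\M|/d$ does not converge.

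\section{Testing for relevant changes}\label{sec4}

Under $H_{0,\Delta}$ some jumps may be too small to be located. Such components do not affect the test, and we obtain Theorem 4.1 of \cite{dg}, here for every $\alpha\in(0,1)$. The proof is in Appendix \ref{app:level}.

\begin{theorem}\label{thm:level}
Suppose that Assumptions \ref{a1}--\ref{a3} and $H_{0,\Delta}$ hold, and that $0<\Delta_-\le\Delta_h\le\Delta_+<\infty$ for all $h$.
\begin{itemize}
\item[\rm(i)] For every $\alpha\in(0,1)$ we have $\limsup_{n\to\infty}\Prob(\TS>g_{1-\alpha})\le\alpha$.
\item[\rm(ii)] Let $\Bd=\{h\le d:|\dmu_h|=\Delta_h\}$. Assume \eqref{sep}, that $|\Bd|/d\to c\in[0,1]$, and that $\Delta_h-|\dmu_h|\ge C_\Delta>0$ for all $h\notin\Bd$. Then $\TS\convd G+\log c$.
\end{itemize}
\end{theorem}

\begin{remark}
The same assumptions give consistency against a fixed alternative. Let $|\dmu_h|>\Delta_h$ for some $h$, with $h$, $\dmu_h$ and $\Delta_h$ independent of $n$. Lemmas \ref{lem:blocks} and \ref{lem:est} with $\M=\{h\}$, together with \eqref{plugin}, give $\hT=O_\Prob(1)$. By \eqref{link} below, $\hTD$ is then positive and of order $\sqrt n$. Since $b_d=O(\sqrt{\log n})$, we get $\TS\to\infty$ in probability.
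\end{remark}

\appendix

\section{Proofs for Section \ref{sec3}}

When a single component is considered, we drop the indices $h$ and $n$.

\subsection{Proof of Lemma \ref{lem:moment}}

Let $F=\sum_jY_j$ and $\F_l=\sigma(\eps_l,\eps_{l-1},\dots)$. By martingale convergence and the zero--one law, $F-\E F$ is the sum of the martingale differences
\[
P_l=\E[F\mid\F_l]-\E[F\mid\F_{l-1}]=\E[F-F^{(l)}\mid\F_l],\qquad l\in\Z .
\]
Jensen's inequality gives $\|P_l\|_q\le\sum_jw_jv_{j-l}$. The inequality of \cite{burk} states that $\|\sum_lP_l\|_q\le C_q\|(\sum_lP_l^2)^{1/2}\|_q$ for martingale differences. With Minkowski's inequality in $L^{q/2}$ and Young's convolution inequality, we obtain
\[
\|F-\E F\|_q^2\le C_q^2\sum_l\Big(\sum_jw_jv_{j-l}\Big)^2\le C_q^2\Big(\sum_mv_m\Big)^2\sum_jw_j^2 .
\]

Next let $A_m=\E[X_j\mid\eps_j,\dots,\eps_{j-m+1}]$, so that $A_0=0$ and $A_m\to X_j$ almost surely. The increment
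\[
A_{m+1}-A_m=\E[X_j-X_j^{(j-m)}\mid\eps_j,\dots,\eps_{j-m}]
\]
has $L^p$-norm $\lesssim\delta^m$. Summing the increments gives the first bound in \eqref{decay}, and in particular $\|X_j\|_p\lesssim1$. The second bound follows by Cauchy--Schwarz, because $\E[X_{m,i}\mid\eps_m,\dots,\eps_1]$ is independent of $X_{0,h}$ and $\phi_{h,i}(-m)=\phi_{i,h}(m)$. For \eqref{linear}, take $Y_j=c_jX_j$, $w_j=|c_j|$ and $v_m=\vartheta_{m,h,p}$. \qed

\subsection{Proof of Lemma \ref{lem:blocks}}\label{app:blocks}

\textbf{Step 1: linearization.} We have $\E\,\U(s)=\dmu\,k(\floor{ns}/n,\floor{nt}/n)$, and $k$ is Lipschitz. Thus, by \eqref{linear},
\begin{equation}\label{expand}
\U(s)=\dmu\,k(s,t)+W(s)+R(s),\qquad\|W(s)\|_p\lesssim n^{-1/2},\qquad\|R(s)\|_p\lesssim n^{-1},
\end{equation}
uniformly in $s$, where $W(s)=n^{-1}\sum_{j=1}^n(1\{j/n\le s\}-s)X_j$. Only the upper bound on $|\dmu|$ is used here. Write $\bar t=1-t$. Squaring, integrating and using Minkowski's inequality, we find
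\[
\int_0^1\U^2(s)\,ds=\frac{(t\bar t)^2}{3}\dmu^2+\frac{2\dmu}{n}\sum_{j=1}^nf_t(j/n)X_j+R',\qquad\|R'\|_{p/2}\lesssim n^{-1},
\]
where $f_t(v)=\int_0^1k(s,t)(1\{v\le s\}-s)\,ds$.

Since $f_t'=-k(\cdot,t)$ and $\int_0^1f_t=0$, we have $f_t=\int_0^1H-H$ with $H(v)=\int_t^vk(s,t)\,ds$. The function $H$ equals $\bar t(v^2-t^2)/2$ on $[0,t]$ and $t(\bar t^2-(1-v)^2)/2$ on $[t,1]$. Hence
\[
\int_0^1f_t^2=\frac{2(t\bar t)^2(t^3+\bar t^3)}{15}-\frac{(t\bar t)^2(\bar t-t)^2}{9}
=\frac{(t\bar t)^2(1+2t\bar t)}{45}=\Big(\frac{(t\bar t)^2\tau(t)}{6}\Big)^2 .
\]
The functions $\psi_h=\sign(\dmu_h)f_{t_h}/(\int_0^1f_{t_h}^2)^{1/2}$ are uniformly bounded and uniformly Lipschitz, and $\int_0^1\psi_h^2=1$. We have shown that
\begin{equation}\label{lin}
\|T_{n,h}-L_h\|_{p/2}\lesssim n^{-1/2},\qquad\text{where}\quad L_h=\frac1{\sigma_h\sqrt n}\sum_{j=1}^n\psi_h(j/n)X_{j,h}.
\end{equation}
Group the terms of $\Cov(L_h,L_i)$ by their lag $m$. The coefficient of $\phi_{h,i}(m)/(\sigma_h\sigma_i)$ is $\int_0^1\psi_h\psi_i+O((|m|+1)/n)$, so \eqref{decay} gives
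\begin{equation}\label{cov}
\Cov(L_h,L_i)=\rho_{h,i}\int_0^1\psi_h\psi_i+O(n^{-1}),\qquad\Big|\int_0^1\psi_h\psi_i\Big|\le1 .
\end{equation}

\noindent\textbf{Step 2: independent blocks.} Cut $\{1,\dots,n\}$ into $K\lesssim\sqrt n$ consecutive blocks of length at most $\sqrt n$. If $j$ is the $m_j$-th element of its block, put
\[
\tilde X_{j}=\E[X_{j}\mid\eps_j,\dots,\eps_{j-m_j+1}].
\]
This variable depends only on the innovations of that block. Define $\tilde L_h$ as $L_h$, with $\tilde X$ in place of $X$. By Jensen's inequality, $\|\tilde X_j-\tilde X_j^{(l)}\|_p\le\|X_j-X_j^{(l)}\|_p$. So Lemma \ref{lem:moment} shows that the contribution $\tilde\xi_{\nu,h}$ of the $\nu$-th block to $\tilde L_h$ satisfies $\|\tilde\xi_{\nu,h}\|_p\lesssim n^{-1/4}$. The vectors $\tilde\xi_1,\dots,\tilde\xi_K$ are centered and independent.

The error $E_j=X_j-\tilde X_j$ does not depend on $\eps_l$ for $l>j$, and $\|E_j\|_p\lesssim\delta^{m_j}$ by \eqref{decay}. For $l\le j$ we therefore have
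\[
\|E_j-E_j^{(l)}\|_p\lesssim\min\{\delta^{m_j},\delta^{j-l}\}\le\delta^{m_j/2}\,\delta^{(j-l)/2}.
\]
Lemma \ref{lem:moment} now yields
\begin{equation}\label{blockerr}
\|L_h-\tilde L_h\|_p\lesssim\Big(\frac1n\sum_{j=1}^n\delta^{m_j}\Big)^{1/2}\lesssim\Big(\frac Kn\Big)^{1/2}\lesssim n^{-1/4}.
\end{equation}
Consequently \eqref{cov} holds for $\tilde L$ with error $O(n^{-1/4})$, and $\lambda_h:=\|\tilde L_h\|_2=1+O(n^{-1/4})$. Take $\xi_{\nu,h}=\tilde\xi_{\nu,h}/\lambda_h$ and $e_h=T_{n,h}-\tilde L_h$. The array $(e_h)$ is negligible by \eqref{lin}, \eqref{blockerr} and \eqref{negl}. \qed

\subsection{Proof of Lemma \ref{lem:lindeberg}}

Let $\theta=(\log d)^2$ and, for $y\in\R^\M$,
\[
\Lambda(y)=\sum_he^{\theta(y_h-u)},\qquad F_u(y)=e^{-\Lambda(y)},\qquad\pi_h(y)=\frac{e^{\theta(y_h-u)}}{\Lambda(y)} .
\]
Since $e^{\theta\eta}=d^2$ and $|\M|\le d$,
\[
1\{\max_hy_h\le u-\eta\}-\frac1d\le F_u(y)\le1\{\max_hy_h\le u+\eta\}+\frac1d .
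\]
Applying this at $u\pm\eta$, we see that it suffices to prove $\E F_u(Y)-\E F_u(N)\to0$ uniformly in $u$.

Fix $y,z\in\R^\M$ and write $\Lambda=\Lambda(y)$. Then
\[
\chi(s):=F_u(y+sz)=e^{-\Lambda m(s)},\qquad m(s)=\sum_h\pi_h(y)e^{s\theta z_h}.
\]
We claim that, with an absolute constant,
\begin{equation}\label{taylor}
\big|\chi(1)-\chi(0)-\chi'(0)-\tfrac12\chi''(0)\big|\lesssim\sum_h\pi_h(y)|\theta z_h|^3+\sum_h|\theta z_h|^p .
\end{equation}
Let $A=\max_h|\theta z_h|$. If $A>1$, use $0\le\chi\le1$, $|\chi'(0)|\le\Lambda e^{-\Lambda}A$ and $|\chi''(0)|\le(\Lambda+\Lambda^2)e^{-\Lambda}A^2$. The left side is then $\lesssim A^2\le A^p$. If $A\le1$, let $\omega^3$ denote the first sum in \eqref{taylor}. On $[0,1]$ we have $m\ge1/e$, and $|m^{(r)}|\le e\,\omega^r$ for $r=1,2,3$ by H\"older's inequality. Hence
\[
|\chi'''|=\big|\Lambda m'''-3\Lambda^2m'm''+\Lambda^3(m')^3\big|e^{-\Lambda m}\lesssim(\Lambda+\Lambda^2+\Lambda^3)e^{-\Lambda/e}\omega^3\lesssim\omega^3 ,
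\]
and Taylor's formula proves \eqref{taylor}.

Write $N=\zeta_1+\dots+\zeta_K$, where the $\zeta_\nu$ are independent centered Gaussian vectors, independent of the $\xi_\nu$ and with the same covariances. Then $\|\zeta_{\nu,h}\|_p\lesssim\|\xi_{\nu,h}\|_2\lesssim n^{-1/4}$. To exchange $\xi_\nu$ for $\zeta_\nu$, apply \eqref{taylor} with
\[
y=\xi_1+\dots+\xi_{\nu-1}+\zeta_{\nu+1}+\dots+\zeta_K
\]
and with $z=\xi_\nu$ or $z=\zeta_\nu$. As $y$ is independent of $z$, the Taylor polynomials have the same expectation in both cases. For the same reason, and because $\sum_h\pi_h=1$, the first sum in \eqref{taylor} has expectation at most $\theta^3\max_h\E|z_h|^3$. Summing over $\nu$ gives
\[
|\E F_u(Y)-\E F_u(N)|\lesssim\sqrt n\,\big(\theta^3n^{-3/4}+d\,\theta^pn^{-p/4}\big)\lesssim\theta^3n^{-1/4}+\theta^pn^{-1/2}\to0 ,
\]
where we used $D<p/4-1$. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

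Fix $x$ and let $u=u_d(x)$, so that $u^2=2\log d-\log(4\pi\log d)+2x+o(1)$. Thus $e^{-u^2}\lesssim d^{-2}\log d$, and the standard normal distribution function satisfies $d(1-\Phi(u))\to e^{-x}$. It follows that $\Phi(u)^{|\M|}\to\exp(-ce^{-x})$.

Let $r_{h,i}=\Cov(N_h,N_i)$, and let $Q(s)=\Prob(\max_h(\sqrt s\,N_h+\sqrt{1-s}\,N_h')\le u)$, where $N'$ is an independent standard normal vector. The function $Q$ is continuous on $[0,1]$. The derivative of a nondegenerate Gaussian density with respect to its $(h,i)$ covariance, $h\neq i$, equals its mixed derivative in $y_h$ and $y_i$, as one sees from the Fourier transform. Integrating this identity over $(-\infty,u]^\M$ gives, for $0<s<1$,
\[
Q'(s)=\sum_{h<i}r_{h,i}\,\frac{\exp(-u^2/(1+sr_{h,i}))}{2\pi\sqrt{1-s^2r_{h,i}^2}}\;w_{h,i}(s).
\]
Here $w_{h,i}(s)\in[0,1]$ is the conditional probability that all other coordinates are at most $u$, given that coordinates $h$ and $i$ equal $u$. Since $\int_0^1(1-s^2)^{-1/2}ds=\pi/2$, treating negative and positive $r_{h,i}$ separately yields
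\begin{equation}\label{compare}
-\tfrac14\Sigma(0)\le\Prob\big(\max_hN_h\le u\big)-\Phi(u)^{|\M|}\le\tfrac14\Sigma(1),
\end{equation}
where
\[
\Sigma(\varrho)=\sum_{h<i}|r_{h,i}|\exp\Big(-\frac{u^2}{1+\min\{|r_{h,i}|,\varrho\}}\Big).
\]
Recall that $|r_{h,i}|\le|\rho_{h,i}|+O(n^{-1/4})$. Under \eqref{sep} we thus have $\Sigma(1)=\Sigma(\varrho)$ for some fixed $\varrho<1$. It remains to show that $\Sigma(\varrho)\to0$ for every $\varrho\in[0,1)$.

Choose $\gamma>0$ with $1+\gamma<2/(1+\varrho)$. The pairs with $i-h\le d^\gamma$ contribute $\lesssim d^{1+\gamma-2/(1+\varrho)}\log d\to0$. For the other pairs, (S2) gives $|r_{h,i}|\le r^*=o(1/\log d)$. They contribute at most $d^2r^*e^{-u^2}e^{r^*u^2}\lesssim r^*\log d\to0$. \qed

\subsection{Proof of Lemma \ref{lem:est}}\label{app:est}

\textbf{Locations.} Consider one component. Changing its sign if necessary, assume $\dmu>0$. Put $U_j=\U(j/n)$, so that $\E U_j=\dmu\,k(j/n,t)+O(1/n)$. The set $\{\floor{ns}:\bt<s<1-\bt\}$ contains an index $j_0$ with $|j_0-nt|\le1$. If $\floor{n\hat t}=j$, then $|U_j|\ge U_{j_0}$, and so
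\[
U_{j_0}-U_j\le0\qquad\text{or}\qquad U_{j_0}+U_j\le0 .
\]
Suppose that $m=|j-j_0|\ge m_0:=n^{1/2-1/p}$. Because $k(t,t)-k(s,t)\ge\bt|s-t|$, the difference $U_{j_0}-U_j$ has mean $\gtrsim m/n$. Its centered part is a combination of $X_1,\dots,X_n$ whose squared coefficients sum to $(m-m^2/n)/n^2$. By \eqref{linear}, this part has $L^p$-norm $\lesssim\sqrt m/n$. The sum $U_{j_0}+U_j$ has mean $\gtrsim1$, and its centered part has $L^p$-norm $\lesssim n^{-1/2}\le m^{-1/2}$.

Markov's inequality therefore gives $\Prob(\floor{n\hat t}=j)\lesssim m^{-p/2}$. Summing over $j$ and $h$,
\[
\Prob\big(\max_h|\hat t_h-t_h|>(m_0+2)/n\big)\lesssim d\,m_0^{1-p/2}\lesssim n^{D+1-p/4-1/p}\to0 .
\]

\noindent\textbf{Variances.} Let $\mathcal I$ be the family of initial and final segments of $\{1,\dots,n\}$ of length at least $\floor{n\bt}$. It has at most $2n$ members and contains $I_{h,1}$ and $I_{h,2}$. Let $\tilde\sigma_h^2(I)$ be $\hat\sigma_h^2(I)$ computed from $X$ instead of $Z$. With probability tending to one, $\max_h|\hat t_h-t_h|\le(1-S)\bt$, which implies $S\hat t_h\le t_h$ and $S(1-\hat t_h)\le1-t_h$. On this event the mean $\mu_{j,h}$ is constant on each of $I_{h,1}$ and $I_{h,2}$, so $\hat\sigma_h^2(I)=\tilde\sigma_h^2(I)$ for both.

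Fix $I\in\mathcal I$ and $|m|\le\beta_n$, and note that $|I|-|m|\gtrsim n$. The summand of lag $m$ in $\tilde\sigma^2(I)$ equals
\[
\frac1{|I|-|m|}\sum_{j:\ j,\,j+m\in I}X_jX_{j+m}-\bar X(\bar X'+\bar X'')+\bar X^2 ,
\]
where $\bar X$, $\bar X'$ and $\bar X''$ are averages of $X$ over intervals of length $\gtrsim n$. By \eqref{linear}, the terms containing them are $O(1/n)$ in $L^{p/2}$. H\"older's inequality gives
\[
\|X_jX_{j+m}-(X_jX_{j+m})^{(l)}\|_{p/2}\lesssim\vartheta_{j-l,h,p}+\vartheta_{j+m-l,h,p}.
\]
By Lemma \ref{lem:moment} with $q=p/2$, the first term thus differs from $\phi_{h,h}(m)$ by $O(n^{-1/2})$ in $L^{p/2}$. Summing over $m$ and using \eqref{decay},
\[
\|\tilde\sigma_h^2(I)-\sigma_h^2\|_{p/2}\lesssim\beta_nn^{-1/2}+\delta^{\beta_n}\lesssim n^{B-1/2}.
\]
By \eqref{union}, the maximal error over $h\in\M$ and $I\in\mathcal I$ is $O_\Prob((nd)^{2/p}n^{B-1/2})=O_\Prob(n^{-\kappa})$. Averaging and projecting onto $[s_-^2,s_+^2]$ do not increase it. Finally, $|\hat\sigma_h-\sigma_h|\le|\hat\sigma_h^2-\sigma_h^2|/\sigma_-$. \qed

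\section{Proof of Theorem \ref{thm:level}}\label{app:level}

Under $H_{0,\Delta}$, the expansion \eqref{expand} holds for all $h\le d$. Together with \eqref{union} it gives
\[
\hM\le6\,\bt^{-4}\Big(\dmu_h^2+\int_0^1(W_h+R_h)^2\Big)\le6\,\bt^{-4}\dmu_h^2+o_\Prob(1),
\]
uniformly in $h\le d$. Put $C_\ell=\bt^2\Delta_-/3$, $C_u=\Delta_+$ and $\M=\{h\le d:|\dmu_h|\ge C_\ell\}$, so that $\Bd\subset\M$. With probability tending to one, every $h\notin\M$ satisfies $\hM<\Delta_-^2$ and hence $\hTD<0$. Since $u_d(x)\to\infty$, these components can be discarded.

Whenever $\dmu_h\ne0$, the definitions \eqref{stats} give
\begin{equation}\label{link}
\hTD=\frac{|\dmu_h|}{\Delta_h}\,\hT-\frac{\sqrt n\,(\Delta_h^2-\dmu_h^2)}{\tau(\hat t_h)\hat\sigma_h\Delta_h}.
\end{equation}
Thus $\hTD\le\max\{\hT,0\}$ for $h\in\M$, and (i) follows from \eqref{onesided} with $x=g_{1-\alpha}$.

In case (ii), the term subtracted in \eqref{link} is $\gtrsim\sqrt n$ uniformly over $h\in\M\setminus\Bd$. By \eqref{onesided}, the positive part of $\max_{h\in\M}\hT$ is $O_\Prob(\sqrt{\log d})$. So these components can be discarded as well. On $\Bd$ we have $\hTD=\hT$, and Theorem \ref{thm:main} applied to the set $\Bd$ completes the proof. \qed

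\end{document}
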